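\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\Ot}{\tilde{O}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}

\title{Faster Min-Plus Product for Matrices with Nearly Low-Rank Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Min-Plus product of an arbitrary $n\times n$ integer matrix with a matrix whose $n^\delta\times n^\delta$ blocks are each within $W$, entrywise, of a matrix of constant rank $d$. Vassilevska Williams and Xu (SODA'20) computed it in $\Ot(n^{3-\delta/m}+W^{1/4}n^{(9+\omega)/4})$ time, where $m=\lceil d/2\rceil$ and $\omega$ is the matrix multiplication exponent. We improve their theorem. Up to factors $n^{\eps}$, our bounds are the following.

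(1) A deterministic algorithm runs in time $n^{3-2\delta/(m+1)}+W^{1/3}n^{(6+\omega)/3}$. The second term is polynomially smaller than before whenever it is truly subcubic, and the first is polynomially smaller for every $d\ge3$. The low-rank approximations may be real and need not be given.

(2) A Las Vegas algorithm runs in time $n^{3-\delta/(d+1)}+W^{1/2}n^{(3+\omega)/2}$. It rests on a structural lemma: apart from entries that rarely come close to attaining a minimum, each block splits into a few rectangles on which every entry is nearly a row term plus a column term.

(3) If the whole matrix is within $W$ of a rank one matrix, or of a given Monge matrix, the time is $Wn^\omega$. This equals the classical bound for two matrices with entries bounded by $W$, which is a special case.

(4) As applications, we speed up APSP in geometrically weighted graphs, and we solve Maximum Subarray with entries bounded by $M$ in time $M^{2/7}n^{(15+2\omega)/7}$.
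\end{abstract}

\section{Introduction}

The \emph{Min-Plus product} of two $n\times n$ matrices $A$ and $B$ is the matrix $C=A\star B$ with entries $C_{i,j}=\min_k(A_{i,k}+B_{k,j})$. It has the same complexity as All-Pairs Shortest Paths (APSP), and both problems were long believed to need $n^{3-o(1)}$ time. This was recently refuted by an $O(n^{2.9995})$ time algorithm presented by Alman and Vassilevska Williams~\cite{AV26}. The exponent has since been lowered to $2.9964$~\cite{SY26} and to $2.993$~\cite{EZ26}.

Structured inputs allow much larger savings. If all finite entries have absolute value at most $W$, the product takes about $Wn^\omega$ time~\cite{AGM97}, and it is now known that $\omega\le9/4$~\cite{Ope26}. Bringmann, Grandoni, Saha and Vassilevska Williams~\cite{BGSV19} handled large entries, provided that adjacent entries of $B$ are close. Vassilevska Williams and Xu~\cite{VX20} weakened this assumption considerably. They asked only that every $n^\delta\times n^\delta$ block of $B$ be within $W$, entrywise, of an integer matrix of constant rank $d\ge1$. Given factorizations of these matrices, they computed $A\star B$ in time
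\begin{equation}\label{eq:old}
\Ot\left(n^{3-\delta/\lceil d/2\rceil}+W^{1/4}n^{(9+\omega)/4}\right).
\end{equation}

Later work concentrated on bounded difference and monotone matrices. After improvements by Gu et al.~\cite{GPVX21} and by Chi, Duan and Xie~\cite{CDX22}, the exponent for these matrices was brought down to $(3+\omega)/2$ by Chi, Duan, Xie and Zhang~\cite{CDXZ22}. Jin et al.~\cite{JPSX26} derandomized this result. The fastest algorithms count the sums $A_{i,k}+B_{k,j}$ modulo a small number, and then list and subtract the sums that were counted by mistake. The listing works because the rows of $B$ are nearly constant on long intervals.

Low-rank blocks need not have such intervals. Already the entries $x_ky_j$ of a rank one block can be far apart, with no evident pattern in their residues. To our knowledge, (\ref{eq:old}) has remained the best bound stated for this class. The purpose of this paper is to improve it.

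\subsection{Our results}

\subsubsection{Faster Min-Plus Products.}

We work with a somewhat larger class than~\cite{VX20}. The approximation may be real, and row and column offsets do not count towards the rank.

\begin{definition}[$(W,d,\delta)$-matrix]
Partition an $n\times n$ integer matrix $B$ into $n^\delta\times n^\delta$ blocks. We call $B$ a \emph{$(W,d,\delta)$-matrix} if for each block $K\times J$ there are $u_k,v_j\in\R$ and $x_k,y_j\in\R^d$, which may depend on the block, such that
\[
\left|B_{k,j}-(u_k+v_j+x_k^Ty_j)\right|\le W\qquad\text{for all }k\in K,\ j\in J.
\]
\end{definition}

Throughout, input entries are $\polylog n$ bit integers and $W\ge1$ is an integer. The notation $\Oh(f)$ means $O(fn^\eps)$ for any fixed $\eps>0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1]$ and an integer $d\ge0$, and let $m=\max\{1,\lceil d/2\rceil\}$. Given $W$, an arbitrary $n\times n$ matrix $A$ and a $(W,d,\delta)$-matrix $B$, one can compute $A\star B$
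\begin{enumerate}
\item[(a)] deterministically, in time $\Oh\left(n^{3-2\delta/(m+1)}+W^{1/3}n^{(6+\omega)/3}\right)$;
\item[(b)] by a Las Vegas algorithm, in expected time $\Oh\left(n^{3-\delta/(d+1)}+W^{1/2}n^{(3+\omega)/2}\right)$.
\end{enumerate}
\end{theorem}

To compare the bounds, put $R=n^{3-\omega}/W$. The second term of (\ref{eq:old}) is $n^3/R^{1/4}$. Part (a) lowers it to $n^3/R^{1/3}$. The first term of (a) equals that of (\ref{eq:old}) for $d\le2$ and is smaller for $d\ge3$. Part (b) lowers the second term to $n^3/R^{1/2}$, at the price of a larger first term. When the whole matrix is close to rank one, we reach $n^3/R$.

\begin{theorem}\label{thm:rankone}
If $A$ is arbitrary and $B$ is a $(W,1,\delta)$-matrix, then $A\star B$ can be computed deterministically in $\Oh(Wn^{3-(3-\omega)\delta})$ time. For $\delta=1$ this is $\Oh(Wn^\omega)$.
\end{theorem}

Every matrix with entries bounded by $W$ is a $(W,1,1)$-matrix. So the case $\delta=1$ cannot be improved without improving on~\cite{AGM97} for small entries. The next table gives sample exponents for $\delta=1$, with both rows evaluated at $\omega=9/4$.

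\begin{center}
\begin{tabular}{l|ccccc}
$(d,W)$ & $(1,1)$ & $(2,1)$ & $(4,1)$ & $(20,1)$ & $(4,\sqrt n)$\\\hline
Bound (\ref{eq:old}) & 2.813 & 2.813 & 2.813 & 2.900 & 2.938\\
This paper & 2.250 & 2.667 & 2.750 & 2.819 & 2.875
\end{tabular}
\end{center}

\paragraph{What remains open.}
One would like a single bound with the first term of (a) and the second term of (b):
\begin{equation}\label{eq:goal}
\Oh\left(n^{3-2\delta/(m+1)}+W^{1/2}n^{(3+\omega)/2}\right).
\end{equation}
Our theorems give (\ref{eq:goal}) when $R\le n^{2\delta/(d+1)}$, when $R\ge n^{6\delta/(m+1)}$, when $d=0$, and when $d=\delta=1$. We have not proved it for all parameters. We also do not improve the exponent $(3+\omega)/2$ for bounded difference matrices, which enter our class only with $W\approx n^\delta$.

\paragraph{Techniques and their sources.}
Both parts of Theorem~\ref{thm:main} use the count-and-subtract method of~\cite{CDX22,CDXZ22}. Section~\ref{sec:count} states this method in a general form. It needs a family of ``tables'', in each of which the relevant sums are approximately of the form $\phi(u)+\psi(v)$. Its cost depends on the total area and perimeter of the tables, so the task is to build tables that are small in both senses.

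For part (a), we list the smallest approximate sums for each output entry and take a hitting set of the lists. The tables then come from Fredman's trick~\cite{Fre76}. Hitting sets were combined with Fredman's trick in this way by Chan, Vassilevska Williams and Xu~\cite{CVX23}. In the terminology of Fischer~\cite{Fis26}, who gave subcubic algorithms for such instances, the resulting target matrix has low select-plus rank. Halfspace reporting is used as in~\cite{VX20}; our better first term comes simply from balancing its preprocessing and query times.

The main new ingredient is in part (b), where the tables have total area at most $n^3$. For $d=0$ the blocks themselves give such tables, and the algorithm is essentially that of~\cite{CDXZ22}. For $d\ge1$ we group the columns of each block by their outcomes in a few randomly perturbed minimizations. Helly's theorem shows that there are few groups. We then prove that on each group, most of the rows of $B$ that compete for a minimum are nearly translates of one another.

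\subsubsection{Applications.}

\paragraph{Geometric APSP.}
The geometrically weighted clustered graphs of~\cite{VX20} have, after padding the clusters to equal size, a $(W,d,\delta)$-matrix as their weight matrix. APSP in these graphs was solved there in $\Ot(n^{3-\delta/(2m)}+W^{1/8}n^{(21+\omega)/8})$ time. The same reduction applied to Theorem~\ref{thm:main}(a) gives $\Oh(n^{3-\delta/(m+1)}+W^{1/6}n^{(15+\omega)/6})$.

\paragraph{Maximum Subarray.}
Here one seeks the contiguous submatrix of largest sum in an $n\times n$ integer matrix. For entries bounded by $M$ in absolute value, the bound of~\cite{VX20} is $\Ot(M^{1/6}n^{(15+\omega)/6})$. We obtain $\Oh(M^{2/7}n^{(15+2\omega)/7})$. For constant $M$ and $\omega=9/4$, the exponent drops from $2.875$ to below $2.786$.

\section{Preliminaries}

The notation $\Ot$ hides $\polylog n$ factors. An event holds \emph{with high probability} if it fails with probability at most $n^{-c}$, for a constant $c$ of our choice. We write $\Delta=n^\delta$ and assume for simplicity that $\Delta$ is an integer dividing $n$. We also assume $W\le n^{3-\omega}$, since otherwise the cubic algorithm meets all of our bounds. As in~\cite{VX20}, arithmetic operations and geometric primitives on $\polylog n$ bit inputs cost $\Ot(1)$.

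Let $C=A\star B$. An index $k$ is a \emph{witness} for $(i,j)$ if $A_{i,k}+B_{k,j}=C_{i,j}$.

The next lemma, proved in Appendix~\ref{app:approx}, recovers the low-rank approximations from $B$.

\begin{lemma}\label{lem:approx}
Given a $(W,d,\delta)$-matrix $B$, one can compute in deterministic $\Ot(n^2)$ time, for every block, rational numbers $u_k,v_j$ and rational $d$-dimensional vectors $x_k,y_j$ of $\polylog n$ bits with the following properties. The matrix $\hat B$ with entries $\hat B_{k,j}=u_k+v_j+x_k^Ty_j$ is within $O(W)$ of $B$ entrywise. Moreover, there is a known $\eta\ge2^{-\polylog n}$ such that for every integer matrix $A$ and all $i,j$, the $n$ numbers $A_{i,k}+\hat B_{k,j}$ differ pairwise by at least $\eta$.
\end{lemma}

From now on we fix this $\hat B$ and enlarge $W$ by a constant factor, so that
\begin{equation}\label{eq:f}
f_{i,k}(j):=A_{i,k}+\hat B_{k,j}\qquad\text{satisfies}\qquad\left|f_{i,k}(j)-(A_{i,k}+B_{k,j})\right|\le W.
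\end{equation}

We use the standard tradeoff for halfspace range reporting.

\begin{theorem}[\cite{Mat92,AM95}]\label{thm:geo}
Fix $r\ge3$ and $\eps>0$, and let $N\le s\le N^{\lfloor r/2\rfloor}$. A set of $N$ points in $\R^r$ can be preprocessed deterministically in $O(s^{1+\eps})$ time so that the $z$ points in a query halfspace can be reported in $O(N^{1+\eps}/s^{1/\lfloor r/2\rfloor}+z)$ time.
\end{theorem}

For a row $i$ of $A$ and a block $K\times J$ of $B$, the \emph{lifted point} of $k\in K$ is $(A_{i,k}+u_k,x_k)\in\R^{d+1}$. For $j\in J$ and any $\theta$, the condition $f_{i,k}(j)\le\theta$ says that this point lies in a halfspace determined by $j$ and $\theta$. We pad with zero coordinates and apply Theorem~\ref{thm:geo} with $r=2m+1\ge d+1$.

\section{Counting Sums Near a Target Matrix}\label{sec:count}

In this section $A$ and $D$ are $n\times n$ integer matrices, and $B$ is any $n\times n$ matrix with entries in $\Z\cup\{\infty\}$. A triple $(i,k,j)$ is \emph{finite} if $B_{k,j}\ne\infty$. Its \emph{slack} is then
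\[
\sigma(i,k,j)=A_{i,k}+B_{k,j}-D_{i,j}.
\]

\begin{definition}
A \emph{table} consists of two finite sets $U,V$, labels $\phi:U\to\Z$ and $\psi:V\to\Z$ of $\polylog n$ bits, and a rule, computable in $\Ot(1)$ time, that assigns a triple to each pair in $U\times V$. The table \emph{$\Lambda$-covers} a finite triple $(i,k,j)$ if that triple is assigned to a pair $(u,v)$ with
\[
|\sigma(i,k,j)-\phi(u)-\psi(v)|\le\Lambda.
\]
The \emph{area} of the table is $|U|\cdot|V|$, and its \emph{perimeter} is $|U|+|V|$.
\end{definition}

\begin{theorem}\label{thm:count}
Suppose we are given $A,B,D$, an integer $\Lambda\ge1$, and tables of total area $\Gamma$ and total perimeter $\Pi$ that together $\Lambda$-cover every finite triple. Assume $\Lambda,\Gamma\le n^{O(1)}$. Then the numbers
\[
\left|\{k:\sigma(i,k,j)=t\}\right|,\qquad i,j\in[n],\quad t\in\{-\Lambda,\dots,\Lambda\},
\]
can be computed deterministically in $\Oh\big(\Pi+\Lambda n^\omega+\sqrt{\Lambda\Gamma n^\omega}\,\big)$ time.
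\end{theorem}

\begin{proof}
For an element $u$ of a table, let $I_u$ be the set of $4\Lambda+1$ integers within $2\Lambda$ of $-\phi(u)$. A \emph{collision modulo $p$} consists of a table, a pair $(u,v)$ in it, and a number $w\in I_u$ such that $\psi(v)-w$ is a nonzero multiple of $p$. Let $\Phi(p)$ be the number of collisions. Clearly $\Phi(1)\le(4\Lambda+1)\Gamma$.

We can evaluate $\Phi(p)$ in $\Ot(\Pi)$ time. In each table, sort the labels $\psi(v)$ by value and, separately, by residue. Modulo $p$, the set $I_u$ consists of some number of full periods and one cyclic interval. Binary search therefore counts the pairs $(v,w)$ with $\psi(v)\equiv w$ and those with $\psi(v)=w$, and we take the difference.

We first choose a modulus with few collisions. We build it from small primes, as is common in deterministic hashing (see~\cite{CL15,FKP24,JPSX26}). Start with $p=1$. There are $\Omega(n^\eps/\log n)$ primes $q\in[n^\eps,2n^\eps]$. A collision modulo $p$ remains one modulo $pq$ only if $q$ divides the nonzero integer $(\psi(v)-w)/p$, and this holds for at most $\polylog n$ primes. Hence some $q$ satisfies $\Phi(pq)\le\Ot(\Phi(p)/q)$. We find the best $q$ by trying them all and replace $p$ by $pq$. We stop once
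\[
p\ \ge\ P:=\max\left\{4\Lambda+1,\ \sqrt{\Lambda\Gamma/n^\omega}\right\}.
\]
This takes $O(1/\eps)$ rounds and $\Ot(n^\eps\Pi)$ time. At the end, $p\le2n^\eps P$ and $\Phi(p)=\Ot(\Lambda\Gamma/p)$.

Next, replace every finite entry $a$ of $A$ and $B$ by the monomial $X^{a\bmod p}$, and replace $\infty$ by $0$. Multiply the two matrices over $\Z[X]/(X^p-1)$, in $\Oh(pn^\omega)$ time. The coefficient of $X^{(D_{i,j}+t)\bmod p}$ in entry $(i,j)$ is the number of $k$ with $\sigma(i,k,j)\equiv t\pmod p$. Call a finite triple \emph{false} if its slack is congruent but not equal to some $t$ with $|t|\le\Lambda$. This $t$ is unique because $p>2\Lambda$. It remains to subtract each false triple from its count.

Take a false triple with slack $\sigma\equiv t$, and a pair $(u,v)$ that covers it. Put $w=\psi(v)-(\sigma-t)$. Then
\[
|w+\phi(u)|\le|\phi(u)+\psi(v)-\sigma|+|t|\le2\Lambda,
\]
so $(u,v,w)$ is a collision. Thus it suffices to list the collisions. Since $p\ge|I_u|$, the elements $v$ that collide with $u$ are exactly those for which $\psi(v)\bmod p$ lies in $I_u\bmod p$ while $\psi(v)\notin I_u$. We report them with $O(1)$ queries to a planar range tree on the points $(\psi(v)\bmod p,\psi(v))$ of the table. We then remove repeated triples, evaluate the slack of each remaining triple, and decrement the appropriate count if the triple is false. This takes $\Ot(\Pi+\Phi(p))$ time.

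The total time is $\Oh(\Pi+Pn^\omega+\Lambda\Gamma/P)$, as claimed.
\end{proof}

\section{Main Algorithm}\label{sec:main}

We prove Theorem~\ref{thm:main}(a) in the following parametrized form.

\begin{theorem}\label{thm:param}
Let $B$ be a $(W,d,\delta)$-matrix. For every integer $1\le\rho\le n$, the product $A\star B$ can be computed deterministically in time
\[
\Oh\left(n^3\Delta^{-2/(m+1)}+n^3/\rho+\sqrt{\rho W}\,n^{(3+\omega)/2}\right).
\]
\end{theorem}

The choice $\rho=\lceil(n^{3-\omega}/W)^{1/3}\rceil$ makes the last two terms $O(W^{1/3}n^{(6+\omega)/3})$, which gives Theorem~\ref{thm:main}(a).

The algorithm has three phases. The first lists the most promising indices for each output entry. The second uses the lists to build a target matrix $D$. The third finds the minima that the lists missed, all of which are close to $D$.

\subsection{Phase 1: List the Smallest Approximate Sums}

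\begin{lemma}\label{lem:lists}
Let $1\le h\le n$, and let $L_{i,j}$ consist of the $h$ indices $k$ with the smallest values $f_{i,k}(j)$. All the sets $L_{i,j}$ can be computed deterministically in $\Oh(n^3\Delta^{-2/(m+1)}+hn^2)$ time.
\end{lemma}

\begin{proof}
For every row $i$ and every block, preprocess the $\Delta$ lifted points by Theorem~\ref{thm:geo} with $s=\Delta^{2m/(m+1)}$. There are $n^3/\Delta^2$ structures, so this takes $\Oh(n^3\Delta^{-2/(m+1)})$ time. A query costs $\Oh(\Delta^{1-2/(m+1)})$ plus the size of its output.

Fix $i,j$ and a threshold $\theta$. Querying the $n/\Delta$ blocks that meet column $j$ reports the set $\{k:f_{i,k}(j)\le\theta\}$. If this set has at most $h$ elements, the queries finish within $\Oh(n\Delta^{-2/(m+1)}+h)$ steps. We abort them after that many steps. Thus we either obtain the set or learn that it has more than $h$ elements.

By Lemma~\ref{lem:approx}, raising $\theta$ by $\eta$ adds at most one element to the set. So a binary search over the multiples of $\eta$ finds, in $\polylog n$ rounds, a threshold with exactly $h$ elements.
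\end{proof}

We apply the lemma with $h=\lceil n/\rho\rceil$ and evaluate $A_{i,k}+B_{k,j}$ for every $k\in L_{i,j}$.

\subsection{Phase 2: Choose the Target Matrix}

The greedy hitting set algorithm finds, in $\Ot(hn^2)$ time, a set $S\subseteq[n]$ of size $O(\rho\log n)$ that meets every $L_{i,j}$. For each $(i,j)$, choose $s(i,j)\in S\cap L_{i,j}$ and put
\[
D_{i,j}=A_{i,s(i,j)}+B_{s(i,j),j}.
\]

\begin{lemma}\label{lem:window}
If $L_{i,j}$ contains no witness for $(i,j)$, then $D_{i,j}-2W\le C_{i,j}\le D_{i,j}$.
\end{lemma}

\begin{proof}
The upper bound is immediate. Let $k$ be a witness and let $s=s(i,j)$. Since $s\in L_{i,j}$ and $k\notin L_{i,j}$, we have $f_{i,k}(j)\ge f_{i,s}(j)$. By (\ref{eq:f}),
\[
C_{i,j}\ge f_{i,k}(j)-W\ge f_{i,s}(j)-W\ge D_{i,j}-2W.\qedhere
\]
\end{proof}

\subsection{Phase 3: Count the Sums Near the Target}

For every $s\in S$ and $k\in[n]$, create a table with $U=V=[n]$ that assigns the triple $(i,k,j)$ to the pair $(i,j)$. Its labels are
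\[
\phi(i)=A_{i,k}-A_{i,s},\qquad\psi(j)=B_{k,j}-B_{s,j}.
\]
When $s=s(i,j)$, the slack of $(i,k,j)$ is exactly $\phi(i)+\psi(j)$. So the tables cover every triple. Their total area is $\Ot(\rho n^3)$ and their total perimeter is $\Ot(\rho n^2)$.

Theorem~\ref{thm:count} with $\Lambda=2W$ now tells us which integers within $2W$ of $D_{i,j}$ occur as sums $A_{i,k}+B_{k,j}$. For each $(i,j)$ we output the smallest sum found here or in Phase 1. By Lemma~\ref{lem:window}, this is $C_{i,j}$.

This phase takes $\Oh(\rho n^2+Wn^\omega+\sqrt{\rho W}\,n^{(3+\omega)/2})$ time. The last term dominates because $\rho\le n$ and $W=O(n^{3-\omega})$. This proves Theorem~\ref{thm:param}.

\section{Square-Root Dependence on the Error}\label{sec:sqrt}

In the tables above, each triple appears $|S|$ times. To prove Theorem~\ref{thm:main}(b), we build tables in which each triple appears at most once. Set
\[
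\rho=\Delta^{1/(d+1)}.
\]
The desired running time is $\Oh(n^3/\rho+\sqrt W\,n^{(3+\omega)/2})$.

We begin by applying Lemma~\ref{lem:lists} with $h=1$. This takes $\Oh(n^3/\rho)$ time, since $2/(m+1)\ge1/(d+1)$. For each $(i,j)$ we obtain $\tilde C_{i,j}=\min_kf_{i,k}(j)$ and an index $k^*$ attaining it. Put $D_{i,j}=A_{i,k^*}+B_{k^*,j}$. By (\ref{eq:f}),
\begin{equation}\label{eq:near}
D_{i,j}-2W\le C_{i,j}\le D_{i,j},\qquad\text{and}\qquad f_{i,k}(j)\le\tilde C_{i,j}+2W\ \text{ for every witness }k.
\end{equation}

Suppose first that $d=0$. For every row $i$ and block $K\times J$, take the table on $K\times J$ that assigns $(i,k,j)$ to $(k,j)$, with $\phi(k)=A_{i,k}+\lfloor u_k\rfloor$ and $\psi(j)=\lfloor v_j\rfloor-D_{i,j}$. These tables $3W$-cover every triple, with total area $n^3$ and total perimeter $2n^3/\Delta$. Theorem~\ref{thm:count} and (\ref{eq:near}) finish this case.

From now on $d\ge1$, and $n$ is large enough that $\Delta/\rho\ge2$. The first two phases treat each block $K\times J$ separately.

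\subsection{Phase 1: Partition the Columns into Cells}

For $i\in[n]$ and $j\in J$, define the set of \emph{competitive} indices of the block by
\[
N_{i,j}=\Big\{k\in K:\ f_{i,k}(j)\le\min_{k'\in K}f_{i,k'}(j)+2W\Big\}.
\]

\begin{definition}
For $j,j'\in J$, the \emph{defect} $\df_i(j,j')$ is the least number of indices that must be deleted from $N_{i,j}$ so that the values $f_{i,k}(j')$ of the remaining indices lie in a closed interval of length $6W$.
\end{definition}

A small defect means that most indices that are nearly tied for the minimum in column $j$ are still nearly tied with each other in column $j'$. We need one partition of $J$, shared by all rows of $A$, within whose parts the average defect is small.

\begin{lemma}\label{lem:cells}
There is a randomized algorithm that partitions $J$ into \emph{cells} so that, with high probability, it takes $\Ot(\Delta\rho)$ time and
\begin{enumerate}
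\item[(i)] there are $\Ot(\rho^d)$ cells;
\item[(ii)] $\sum_{i=1}^n\df_i(j,j')=\Ot(n\Delta/\rho)$ whenever $j$ and $j'$ lie in the same cell.
\end{enumerate}
\end{lemma}

The construction is in the spirit of min-wise hashing~\cite{Bro97} and of packing arguments for low crossing numbers~\cite{CW89}. To count the cells we use the following fact. Sharper bounds for polyhedral subdivisions are due to Weibel~\cite{Wei12} and to Mont\'ufar, Ren and Zhang~\cite{MRZ22}; the version we need follows from a standard Helly argument.

\begin{lemma}\label{lem:helly}
Let each of $\mathcal F_1,\dots,\mathcal F_t$ be a family of pairwise disjoint compact convex sets in $\R^d$, and let $Z=\sum_r|\mathcal F_r|$. At most $(Z+1)^d$ tuples $(F_1,\dots,F_t)\in\mathcal F_1\times\dots\times\mathcal F_t$ have a nonempty intersection.
\end{lemma}

\begin{proof}
Take such a tuple, and let $z$ be the lexicographically smallest point of its intersection. The set $H$ of points lexicographically smaller than $z$ is convex, and $H\cap F_1\cap\dots\cap F_t$ is empty. By Helly's theorem, some at most $d+1$ of these sets have an empty intersection. One of them is $H$, because all the others contain $z$. So $z$ is the lexicographically smallest point in the intersection of at most $d$ of the sets $F_r$. Those sets determine $z$. In turn $z$ determines the tuple, since the members of each family are disjoint.
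\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
A \emph{scale} is a power of two $a$ with $\Delta/\rho\le a\le2\Delta$. A \emph{test} of scale $a$ consists of the following independent choices:
\begin{itemize}
\item a uniformly random row $i\in[n]$;
\item a set $T\subseteq K$ that contains each index independently with probability $1/a$;
\item a uniformly random bonus $\xi_k\in\{0,3W\}$ for each $k\in T$.
\end{itemize}
The \emph{winner} of the test in column $j$ is the $k\in T$ that minimizes $f_{i,k}(j)-\xi_k$, with ties going to the smaller index. Tests with empty $T$ are ignored. For every scale $a$ we draw $\lceil c\,(a\rho/\Delta)\ln n\rceil$ independent tests, where $c$ is a large constant. Two columns are placed in the same cell if they have the same winner in every test.

Let $Z$ be the total size of the sets $T$. Each scale contributes $O(\rho\log n)$ in expectation, so $Z=O(\rho\log^2n)$ with high probability by the Chernoff bound. The number of tests is also $\Ot(\rho)$. Drawing the tests, finding all winners and sorting the columns by their winners therefore takes $\Ot(\Delta\rho)$ time.

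To prove (i), note that the winner in column $j$ minimizes $A_{i,k}+u_k-\xi_k+x_k^Ty$ at $y=y_j$. The set of all $y\in\R^d$ at which a given $k$ wins is an intersection of open and closed halfspaces, so it is convex. Hence, for a fixed test, the convex hulls of the sets $\{y_j:k\text{ wins in column }j\}$, for $k\in T$, are pairwise disjoint. Different cells give different tuples of hulls, each with a nonempty intersection. By Lemma~\ref{lem:helly} there are at most $(Z+1)^d$ cells.

To prove (ii), fix $j,j'\in J$. Say that row $i$ \emph{has scale $a$} if $a/2<|N_{i,j}|\le a$. A row with no scale has defect at most $|N_{i,j}|\le\Delta/\rho$, so these rows contribute at most $n\Delta/\rho$ to the sum.

Let $i$ have scale $a$, and condition on a test of scale $a$ choosing row $i$. Call an ordered pair $(k,k')$ of elements of $N_{i,j}$ \emph{separated} if
\[
f_{i,k}(j')>f_{i,k'}(j')+3W.
\]
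By the definition of the defect, for each $k'\in N_{i,j}$ at least $\df_i(j,j')$ indices $k\in N_{i,j}$ satisfy $|f_{i,k}(j')-f_{i,k'}(j')|>3W$. So the number of separated pairs is at least $|N_{i,j}|\df_i(j,j')/2\ge a\df_i(j,j')/4$.

For a separated pair, consider the event
\[
T\cap N_{i,j}=\{k,k'\},\qquad\xi_k=3W,\qquad\xi_{k'}=0.
\]
Its probability is at least $\frac14a^{-2}(1-1/a)^a\ge1/(16a^2)$, since $a\ge2$. On this event $k$ wins in column $j$. Indeed, it beats $k'$ because $f_{i,k}(j)\le f_{i,k'}(j)+2W$. It beats every index outside $N_{i,j}$ because it has a smaller value and the largest possible bonus. In column $j'$, however, $k$ loses to $k'$. So the test distinguishes $j$ from $j'$. The events for different pairs are disjoint, and hence the conditional probability of distinguishing the two columns is at least $\df_i(j,j')/(64a)$.

Now suppose that the rows of scale $a$ have total defect at least $n\Delta/\rho$. Averaging over $i$, each test of scale $a$ distinguishes $j$ from $j'$ with probability at least $\Delta/(64a\rho)$. The probability that $j$ and $j'$ share a cell is then at most $n^{-c/64}$. A union bound over $j$, $j'$ and the $O(\log n)$ scales proves (ii).
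\end{proof}

\subsection{Phase 2: Find the Flat Entries}

For a cell $Q$ and $k,k'\in K$, let
\[
\dist_Q(k,k')=\max_{j\in Q}\,(B_{k,j}-B_{k',j})-\min_{j\in Q}\,(B_{k,j}-B_{k',j}).
\]
Put $\Lambda=(12d+16)W$. Draw a set $S$ of $\lceil c\rho\ln n\rceil$ independent uniformly random indices of $K$, independently of the cells.

\begin{definition}
An index $k\in K$ is \emph{flat on $Q$} if $\dist_Q(k,s)\le\Lambda$ for some $s\in S$. An entry $(k,j)$ is \emph{flat} if $k$ is flat on the cell containing $j$.
\end{definition}

We find the flat entries directly from the definition, in $\Ot(\Delta^2\rho)$ time per block. The next lemma is the structural fact behind the algorithm.

\begin{lemma}\label{lem:flat}
With high probability, there are only $\Ot(n\Delta^2/\rho)$ triples $(i,k,j)\in[n]\times K\times J$ for which $k\in N_{i,j}$ and $(k,j)$ is not flat.
\end{lemma}

\begin{proof}
Fix a cell $Q$, and let $e\le d$ be the dimension of the affine hull of $\{y_j:j\in Q\}$. Choose $j_0,\dots,j_e\in Q$ so that the simplex with vertices $y_{j_0},\dots,y_{j_e}$ has the largest possible $e$-dimensional volume. By Cramer's rule, each $y_j$ with $j\in Q$ is an affine combination of these vertices whose coefficients are, up to sign, ratios of volumes. By maximality they lie in $[-1,1]$. (This is the usual barycentric spanner argument~\cite{AK08}.)

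Let $i\in[n]$ and $j\in Q$. By deleting at most $\sum_{r=0}^e\df_i(j,j_r)$ indices from $N_{i,j}$, we obtain a set $N'_{i,j}$ such that
\[
|f_{i,k}(j_r)-f_{i,k'}(j_r)|\le6W\qquad\text{for all }k,k'\in N'_{i,j}\text{ and }0\le r\le e.
\]
The difference $f_{i,k}(j')-f_{i,k'}(j')$ is an affine function of $y_{j'}$, because $v_{j'}$ cancels. Its absolute value is therefore at most $6(d+1)W$ for every $j'\in Q$. By (\ref{eq:f}), it is within $2W$ of $B_{k,j'}-B_{k',j'}$ plus the constant $A_{i,k}-A_{i,k'}$. It follows that
\[
\dist_Q(k,k')\le12(d+1)W+4W=\Lambda\qquad\text{for all }k,k'\in N'_{i,j}.
\]
So if $S$ meets $N'_{i,j}$, then every index in $N'_{i,j}$ is flat on $Q$.

The sets $N'_{i,j}$ do not depend on $S$. With high probability, $S$ meets all of them that have at least $\Delta/\rho$ elements. In that case, for each $(i,j)$, at most
\[
\Delta/\rho+\sum_{r=0}^e\df_i(j,j_r)
\]
indices of $N_{i,j}$ fail to be flat on the cell of $j$. Sum this bound over $i$ using Lemma~\ref{lem:cells}(ii), and then over $j\in J$.
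\end{proof}

\subsection{Phase 3: Handle the Two Kinds of Entries}

\paragraph{Entries that are not flat.}
For every row $i$, block $K\times J$ and cell $Q$, take the lifted points of the indices that are not flat on $Q$. Preprocess them by Theorem~\ref{thm:geo} with $s=N$. For each $j\in Q$, report those with $f_{i,k}(j)\le\tilde C_{i,j}+2W$ and evaluate their sums $A_{i,k}+B_{k,j}$. By (\ref{eq:near}), this finds every witness whose entry is not flat.

Apart from the output, the cost per row and block is $\Oh(\Delta\rho^d+\Delta^{2-1/m})$. This is $\Oh(\Delta^2/\rho)$, because $\rho^{d+1}=\Delta$ and $m\le d+1$. Every reported index lies in $N_{i,j}$, since $\tilde C_{i,j}$ is at most the minimum over $K$. So Lemma~\ref{lem:flat} bounds the output. Summed over all rows and blocks, the time is $\Oh(n^3/\rho)$.

\paragraph{Flat entries.}
Let $B'$ agree with $B$ on the flat entries and be $\infty$ elsewhere. In each cell $Q$ of each block, fix a column $q\in Q$. Assign every $k$ that is flat on $Q$ to one $s\in S$ with $\dist_Q(k,s)\le\Lambda$, and let $K_{Q,s}$ be the set of indices assigned to $s$.

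For every row $i$, create a table on $K_{Q,s}\times Q$ that assigns $(i,k,j)$ to $(k,j)$, with labels
\[
\phi(k)=A_{i,k}+B_{k,q}-B_{s,q},\qquad\psi(j)=B_{s,j}-D_{i,j}.
\]
The slack of $(i,k,j)$ differs from $\phi(k)+\psi(j)$ by
\[
|(B_{k,j}-B_{s,j})-(B_{k,q}-B_{s,q})|\le\dist_Q(k,s)\le\Lambda.
\]
The rectangles $K_{Q,s}\times Q$ partition the flat entries. Hence the tables $\Lambda$-cover all finite triples of $A,B',D$, and their total area is at most $n^3$. Their perimeter per row and block is at most
\[
\sum_Q(\Delta+|S|\cdot|Q|)=\Ot(\Delta\rho^d+\Delta\rho)=\Ot(\Delta^2/\rho).
\]
So Theorem~\ref{thm:count} runs in $\Oh(n^3/\rho+\sqrt W\,n^{(3+\omega)/2})$ time. By (\ref{eq:near}), it finds the sum $C_{i,j}$ whenever some witness has a flat entry.

\medskip
For each $(i,j)$ we output the smallest sum found in either step. This equals $C_{i,j}$ whatever the random choices were. Phases 1 and 2 take $\Ot(n^2\rho)$ time over all blocks, which is $\Ot(n^3/\rho)$ since $\rho\le\sqrt n$. With high probability the time bounds hold for all blocks at once, and we restart if they are exceeded. This proves Theorem~\ref{thm:main}(b).

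\section{Rank One and Monge Matrices}

A matrix $\hat B$ is \emph{Monge} if $\hat B_{k,j}+\hat B_{k',j'}\le\hat B_{k,j'}+\hat B_{k',j}$ for all $k<k'$ and $j<j'$. Row and column offsets preserve this property. The SMAWK algorithm~\cite{SMAWK} finds all column minima of an $a\times a$ Monge matrix with $O(a)$ operations.

\begin{theorem}\label{thm:monge}
Let $A,B$ be $n\times n$ integer matrices. Given a Monge matrix $\hat B$ of $\polylog n$ bit rationals that is within $W$ of $B$ entrywise, one can compute $A\star B$ deterministically in $\Oh(Wn^\omega)$ time.
\end{theorem}

\begin{proof}
By repeating the last rows and columns, we may assume that $n$ is a power of two. Compute $\tilde C=A\star\hat B$ with one call to SMAWK per row of $A$. Put
\[
g_i(k,j)=A_{i,k}+\hat B_{k,j}-\tilde C_{i,j}\ge0.
\]
Call the entry $(k,j)$ \emph{tight for $i$} if $g_i(k,j)\le2W$. As in (\ref{eq:near}), every witness gives a tight entry.

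Define the \emph{mass} of a rectangle $[k,k']\times[j,j']$ to be $\hat B_{k,j'}+\hat B_{k',j}-\hat B_{k,j}-\hat B_{k',j'}$. This is the sum of the masses of its contiguous $2\times2$ subrectangles. Hence mass is nonnegative and monotone under inclusion. Call a rectangle \emph{light} if its mass is at most $4W$, and \emph{heavy} otherwise. The mass also equals
\[
g_i(k,j')+g_i(k',j)-g_i(k,j)-g_i(k',j').
\]
So a rectangle is light if its corners $(k,j')$ and $(k',j)$ are both tight for the same $i$.

For each power of two $a\le n$, tile the matrix by $a\times a$ squares. Fix $i$, and call a square \emph{active} if it contains an entry that is tight for $i$. Consider the active squares on one antidiagonal of the tiling. All of them except the first and the last lie inside the rectangle spanned by a tight entry of the first and a tight entry of the last. They are therefore light. There are fewer than $2n/a$ antidiagonals, so at most $4n/a$ squares of side $a$ are both active and heavy.

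Starting from the whole matrix, process squares for row $i$ as follows. Discard a square if it is not active; SMAWK decides this in $\Ot(a)$ time. If it is active and light, record $i$ at that square. If it is active and heavy, process its four quadrants. Squares of side $1$ are light, so every entry that is tight for $i$ ends up in a square at which $i$ is recorded. At most $8n/a$ squares of side $a$ are processed per row, and the total time over all rows is $\Ot(n^2)$.

Now let $K\times J$ be a light square of side $a$, with first row $k_0$ and first column $j_0$, and let $I$ be the set of rows recorded at it. We compute $\min_{k\in K}(A_{i,k}+B_{k,j})$ for all $i\in I$ and $j\in J$. The integers
\[
E_{k,j}=B_{k,j}-B_{k,j_0}-B_{k_0,j}+B_{k_0,j_0}
\]
satisfy $|E_{k,j}|\le8W$. Up to known column offsets, we need the Min-Plus product of the matrix $(A_{i,k}+B_{k,j_0})_{i\in I,k\in K}$ with $E$. Subtract from each row of the former its minimum. An entry that now exceeds $16W$ cannot be a witness, so we replace it by $\infty$. What remains is $\lceil|I|/a\rceil$ products of $a\times a$ matrices whose finite entries are $O(W)$. Each takes $\Oh(Wa^\omega)$ time~\cite{AGM97}.

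There are $(n/a)^2$ squares of side $a$, and their sets $I$ have total size at most $8n^2/a$. So they need at most $9(n/a)^2$ products, at a total cost of $\Oh(Wn^2a^{\omega-2})$. Summing over $a$ gives $\Oh(Wn^\omega)$. The entrywise minimum of the results is $A\star B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
Apply Lemma~\ref{lem:approx}. Within a block, sort the rows by increasing $x_k$ and the columns by decreasing $y_j$. Then $(x_{k'}-x_k)(y_{j'}-y_j)\le0$ for $k<k'$ and $j<j'$, so this block of $\hat B$ is Monge. Now apply Theorem~\ref{thm:monge} to each of the $(n/\Delta)^3$ block products, permuting the columns of the block of $A$ accordingly.
\end{proof}

\section{Application I: Geometric APSP}

We use the reduction from~\cite{VX20}, which treats paths with few and with many edges separately.

\begin{corollary}
Let $G$ be a complete directed graph on $n$ vertices with polynomially bounded integer weights and no negative cycle. Suppose that its weight matrix $B$ is a $(W,d,\delta)$-matrix. Then APSP in $G$ can be solved with high probability in either of the times
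\[
\Oh\left(n^{3-\delta/(m+1)}+W^{1/6}n^{(15+\omega)/6}\right),\qquad
\Oh\left(n^{3-\delta/(2d+2)}+W^{1/4}n^{(9+\omega)/4}\right).
\]
\end{corollary}

\begin{proof}
Let $\tau$ be either bound of Theorem~\ref{thm:main}, and let $\ell=\lceil\sqrt{n^3/\tau}\,\rceil$. Let $A$ be $B$ with its diagonal set to zero, and repeat the update $A\leftarrow\min\{A,A\star B\}$ a total of $\ell$ times. This takes $\Oh(\ell\tau)$ time and finds every distance that is attained by a path with at most $\ell$ edges.

With high probability, a random set of $\Ot(n/\ell)$ vertices meets a shortest path for each remaining pair. Compute potentials that make the weights nonnegative, in $\Ot(n^{2.5})$ time~\cite{Gol95}. Then run Dijkstra's algorithm to and from each sampled vertex and combine the distances, in $\Ot(n^3/\ell)$ time. The total is $\Oh(\sqrt{n^3\tau})$.
\end{proof}

\section{Application II: Maximum Subarray with Bounded Entries}

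Call a matrix $X$ \emph{$M$-smooth} if $|X_{i+1,j+1}-X_{i+1,j}-X_{i,j+1}+X_{i,j}|\le M$ for all $i,j$. Summing this inequality over a rectangle gives
\begin{equation}\label{eq:smooth}
|X_{i,j}-X_{i,j_0}-X_{i_0,j}+X_{i_0,j_0}|\le M\,|i-i_0|\,|j-j_0|.
\end{equation}
Thus $X$ is an $(Mn^{2\delta},0,\delta)$-matrix for every $\delta$, and Theorem~\ref{thm:main} applies. When both factors are smooth, it is faster to use Theorem~\ref{thm:count} directly.

\begin{theorem}\label{thm:smooth}
Let $M\ge1$ be an integer. The Min-Plus product of two $M$-smooth $n\times n$ integer matrices can be computed deterministically in $\Oh(M^{2/7}n^{(15+2\omega)/7})$ time.
\end{theorem}

\begin{proof}
We may assume $M\le n^{3-\omega}$. Put $b=\lceil(n^{3-\omega}/M)^{1/7}\rceil$ and $\Lambda=2Mb^3$. Split the ranges of $i$ and $j$ into intervals of length $b$, and the range of $k$ into intervals of length $b^2$; the last intervals may be shorter. This partitions the triples into $O(n^3/b^4)$ boxes.

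For a box $I\times K\times J$ with first indices $i_0,k_0,j_0$, define
\[
\phi(k)=A_{i_0,k}+B_{k,j_0},\qquad\chi(i,j)=A_{i,k_0}-A_{i_0,k_0}+B_{k_0,j}-B_{k_0,j_0}.
\]
By (\ref{eq:smooth}), every sum $A_{i,k}+B_{k,j}$ in the box is within $\Lambda$ of $\phi(k)+\chi(i,j)$. Let $D_{i,j}$ be the least value of $\chi(i,j)+\min_{k\in K}\phi(k)$ over the boxes with $(i,j)\in I\times J$. Then $|D_{i,j}-C_{i,j}|\le\Lambda$, and $D$ can be computed in $\Ot(n^3/b^2)$ time.

Each box gives a table with $U=K$, $V=I\times J$, and labels $\phi(k)$ and $\psi(i,j)=\chi(i,j)-D_{i,j}$. These tables $\Lambda$-cover every triple, with total area $n^3$ and total perimeter $O(n^3/b^2)$. Since $\Lambda=O(n^{3-\omega})$, Theorem~\ref{thm:count} yields $C$ in time
\[
\Oh\left(n^3/b^2+\sqrt{Mb^3}\,n^{(3+\omega)/2}\right)=\Oh\left(M^{2/7}n^{(15+2\omega)/7}\right).\qedhere
\]
\end{proof}

\begin{corollary}
Maximum Subarray in an $n\times n$ matrix with entries in $\{-M,\dots,M\}$ can be solved deterministically in $\Oh(M^{2/7}n^{(15+2\omega)/7})$ time.
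\end{corollary}

\begin{proof}
We follow Tamaki and Tokuyama~\cite{TT98}. The matrix $P$ of two-dimensional prefix sums is $M$-smooth. The subarray with rows $(i,j]$ and columns $(k,l]$ has sum $-(P_{i,l}-P_{j,l})-(P_{j,k}-P_{i,k})$. If $k\le n/2\le l$, the two brackets can be minimized independently. Doing so for all $(i,j)$ amounts to two Min-Plus products of $M$-smooth matrices, which we make square by repeating the last inner index. Subarrays with $i\le n/2\le j$ are handled symmetrically. Every other subarray lies in one of the four quadrants, and we recurse on these. The exponent of $n$ in Theorem~\ref{thm:smooth} exceeds $2$, so the top level of the recursion dominates. Once the best pair of opposite sides is known, a linear scan recovers the other two.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AM95} P.~K. Agarwal and J.~Matou\v{s}ek. Dynamic half-space range reporting and its applications. \emph{Algorithmica}, 13, 1995.
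\bibitem{SMAWK} A.~Aggarwal, M.~Klawe, S.~Moran, P.~Shor, and R.~Wilber. Geometric applications of a matrix-searching algorithm. \emph{Algorithmica}, 2, 1987.
\bibitem{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{AGM97} N.~Alon, Z.~Galil, and O.~Margalit. On the exponent of the all pairs shortest path problem. \emph{J. Comput. Syst. Sci.}, 54, 1997.
\bibitem{AK08} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. Syst. Sci.}, 74, 2008.
\bibitem{BGSV19} K.~Bringmann, F.~Grandoni, B.~Saha, and V.~Vassilevska Williams. Truly subcubic algorithms for language edit distance and RNA folding via fast bounded-difference min-plus product. \emph{SIAM J. Comput.}, 48, 2019.
\bibitem{Bro97} A.~Z. Broder. On the resemblance and containment of documents. In \emph{Compression and Complexity of Sequences}, 1997.
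\bibitem{CL15} T.~M. Chan and M.~Lewenstein. Clustered integer 3SUM via additive combinatorics. In \emph{STOC}, 2015.
\bibitem{CVX23} T.~M. Chan, V.~Vassilevska Williams, and Y.~Xu. Fredman's trick meets dominance product: Fine-grained complexity of unweighted APSP, 3SUM counting, and more. In \emph{STOC}, 2023.
\bibitem{CW89} B.~Chazelle and E.~Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete Comput. Geom.}, 4, 1989.
\bibitem{CDX22} S.~Chi, R.~Duan, and T.~Xie. Faster algorithms for bounded-difference min-plus product. In \emph{SODA}, 2022.
\bibitem{CDXZ22} S.~Chi, R.~Duan, T.~Xie, and T.~Zhang. Faster min-plus product for monotone instances. In \emph{STOC}, 2022.
\bibitem{CKM20} A.~Cortinovis, D.~Kressner, and S.~Massei. On maximum volume submatrices and cross approximation for symmetric semidefinite and diagonally dominant matrices. \emph{Linear Algebra Appl.}, 593, 2020.
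\bibitem{EZ26} I.~B. Essayag and A.~L. Zabokritskiy. Faster deterministic all-pairs shortest paths with real edge weights. arXiv:2611.17215, 2026.
\bibitem{Fis26} N.~Fischer. Universe reduction for APSP: Equivalence of three fine-grained hypotheses. arXiv:2603.27736, 2026.
\bibitem{FKP24} N.~Fischer, P.~Kaliciak, and A.~Polak. Deterministic 3SUM-hardness. In \emph{ITCS}, 2024.
\bibitem{Fre76} M.~L. Fredman. New bounds on the complexity of the shortest path problem. \emph{SIAM J. Comput.}, 5, 1976.
\bibitem{Gol95} A.~V. Goldberg. Scaling algorithms for the shortest paths problem. \emph{SIAM J. Comput.}, 24, 1995.
\bibitem{GPVX21} Y.~Gu, A.~Polak, V.~Vassilevska Williams, and Y.~Xu. Faster monotone min-plus product, range mode, and single source replacement paths. In \emph{ICALP}, 2021.
\bibitem{JPSX26} C.~Jin, J.~Park, B.~Saha, and Y.~Xu. Deterministic monotone min-plus product and convolution. arXiv:2605.07150, 2026.
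\bibitem{Mat92} J.~Matou\v{s}ek. Reporting points in halfspaces. \emph{Comput. Geom.}, 2, 1992.
\bibitem{MRZ22} G.~Mont\'ufar, Y.~Ren, and L.~Zhang. Sharp bounds for the number of regions of maxout networks and vertices of Minkowski sums. \emph{SIAM J. Appl. Algebra Geom.}, 6, 2022.
\bibitem{Ope26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
\bibitem{SY26} B.~Saha and C.~Ye. Simple, faster $(\min,+)$ matrix multiplication and APSP. arXiv:2610.20297, 2026.
\bibitem{TT98} H.~Tamaki and T.~Tokuyama. Algorithms for the maximum subarray problem based on matrix multiplication. In \emph{SODA}, 1998.
\bibitem{VX20} V.~Vassilevska Williams and Y.~Xu. Truly subcubic min-plus product for less structured matrices, with applications. In \emph{SODA}, 2020. arXiv:1910.04911.
\bibitem{Wei12} C.~Weibel. Maximal f-vectors of Minkowski sums of large numbers of polytopes. \emph{Discrete Comput. Geom.}, 47, 2012.
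\end{thebibliography}

\appendix
\section{Finding the Low-Rank Approximations}\label{app:approx}

We use Gaussian elimination with complete pivoting. Error bounds of the kind below are known in numerical linear algebra (see, e.g., \cite{CKM20}).

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Fix a block, with first row $k_0$ and first column $j_0$, and put
\[
G^{(0)}_{k,j}=B_{k,j}-B_{k,j_0}-B_{k_0,j}+B_{k_0,j_0}.
\]
In terms of the unknown vectors promised by the definition, this entry is within $4W$ of $(x_k-x_{k_0})^T(y_j-y_{j_0})$. So $G^{(0)}$ is within $4W$ of a matrix of rank at most $d$.

For $t=1,\dots,d+1$, let $\pi_t=G^{(t-1)}_{k_t,j_t}$ be an entry of $G^{(t-1)}$ of largest absolute value, and set
\[
G^{(t)}_{k,j}=G^{(t-1)}_{k,j}-G^{(t-1)}_{k,j_t}\,G^{(t-1)}_{k_t,j}/\pi_t.
\]
If some $\pi_t$ is zero we stop, having written $G^{(0)}$ exactly as a sum of at most $d$ rank one matrices. Otherwise $G^{(0)}-G^{(d)}$ is an explicit sum of $d$ rank one matrices, and it approximates $G^{(0)}$ with error $|\pi_{d+1}|$. We now bound this error.

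Let $Y$ be the submatrix of $G^{(0)}$ on the rows $k_1,\dots,k_{d+1}$ and the columns $j_1,\dots,j_{d+1}$. The elimination gives $Y=L\,\mathrm{diag}(\pi_1,\dots,\pi_{d+1})\,U$, where $L$ and $U$ are unit triangular matrices with entries in $[-1,1]$. Write $\|\cdot\|$ for the largest absolute row sum. Forward and back substitution give $\|L^{-1}\|,\|U^{-1}\|\le2^d$. Also $|\pi_{t+1}|\le2|\pi_t|$ for each $t$, so every pivot has absolute value at least $2^{-d}|\pi_{d+1}|$. Hence $\|Y^{-1}\|\le8^d/|\pi_{d+1}|$.

On the other hand, $Y-E$ is singular for some $E$ with $\|E\|\le4(d+1)W$. This forces $\|Y^{-1}\|\,\|E\|\ge1$, and so
\[
|\pi_{d+1}|\le4\cdot8^d(d+1)W.
\]
The rank one terms give the vectors $x_k,y_j$, and we take $u_k=B_{k,j_0}$ and $v_j=B_{k_0,j}-B_{k_0,j_0}$. There are $O(1)$ elimination steps, so all numbers have $\polylog n$ bits and the time is $\Ot(\Delta^2)$ per block.

It remains to break ties. All entries of the resulting $\hat B$ have denominators at most some known $H\le2^{\polylog n}$. Thus two numbers of the form $A_{i,k}+\hat B_{k,j}$ are either equal or at least $H^{-2}$ apart. Put $\eta=1/(2nH^2)$, and add $k\eta$ to $u_k$ in every block. This changes each entry by at most $1/2$. For fixed $i$ and $j$, the $n$ numbers now differ pairwise by at least $\eta$.
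\end{proof}

\end{document}
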